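\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{Local Theory of Frames by Maximizing a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Casazza: a frame for an $n$-dimensional Hilbert space, with frame bounds $A,B$ and elements of norm at least $\alpha$, contains at least $(1-\epsilon)n$ elements which form a Riesz basis for their span, with a constant depending only on $\epsilon$, $A$, $B$ and $\alpha$. The subset is chosen in one step, by maximizing a principal minor of a shifted Gram matrix. We then compare it with the sets obtained by removing or adding one element. No restricted invertibility theorem is assumed, and there is no iteration, barrier potential or interlacing. The same argument gives the restricted invertibility estimate of Spielman and Srivastava and its refinement for tight frames by Marcus, Spielman and Srivastava.
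\end{abstract}

\maketitle

\section{Introduction}

Casazza and Christensen \cite{CC} found tight frames for the $n$-dimensional Hilbert space $H_n$, with norms bounded away from zero, in which every basis has Riesz basis constant at least of order $\sqrt n$. Casazza \cite{C} then proved that this obstruction disappears if an arbitrarily small proportion of the dimension is given up. His result is Theorem 4.3 of \cite{C}, which we recall here. The terms are defined in Sections 2 and 3.

\begin{theorem}[Casazza]\label{casazza}
There is a function $g$ for which the following holds. If $(f_i)_{i=1}^m$ is a frame for $H_n$ with frame bounds $A,B$, if $0<\alpha\le\|f_i\|\le\beta$ for all $i$, and if $0<\epsilon<1$, then for some set $\sigma\subset\{1,\dots,m\}$ with $|\sigma|\ge(1-\epsilon)n$ the sequence $(f_i)_{i\in\sigma}$ is a Riesz basis for its span with Riesz basis constant $g(\epsilon,A,B,\alpha,\beta)$.
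\end{theorem}

We will prove this with
\[
g=\max\Big\{\sqrt B,\ \frac{2}{\epsilon\alpha}\sqrt{\frac BA}\Big\}.
\]
The proof occupies Sections 2--4. The selection argument is in Theorem \ref{select}, and uses only Cramer's rule, a Schur complement and the computation of a trace. Section 5 contains two further applications, one of which is the theorem of \cite{C} on Schauder bases. The infinite dimensional example in \cite{C} is a separate matter and is not treated here.

The original proof applies the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT} to a succession of projections of the frame, and then joins the resulting blocks. Vershynin \cite{V1,V2} extended this approach to frames with no lower bound on the norms. The simplest earlier proofs known to us pass to a tight frame and then use one of two arguments.

The first is due to Spielman and Srivastava \cite{SS}. They add vectors one at a time while lowering a barrier. At each step they must find a vector which both creates a new eigenvalue above the barrier and keeps a potential from increasing, and this takes estimates for the square of a resolvent. The second is due to Marcus, Spielman and Srivastava \cite{MSS}. It requires the theory of interlacing families, the computation of an expected characteristic polynomial, and a bound for the least zero of a Laguerre polynomial. Either argument gives the value of $g$ above, so our contribution is the proof and not the constant.

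Several ingredients of the proof have a history. The test for adding a vector in Step II below is, in Gram matrix form, the test used in \cite{SS}. Choosing vectors of maximal volume goes back to Auerbach's lemma and underlies rank revealing factorizations \cite{GE}. The closest argument of that kind known to us is due to Schork and Gondzio \cite{SG}. They let the size of the submatrix vary, and use local maximality to bound the entries of both its inverse and its Schur complement. Their singular value estimates depend on the dimension. Naor and Youssef \cite[Lemma 10]{NY} use volume to find a well separated set of vectors, and then extract a Riesz basis for a subspace by the Sauer--Shelah lemma and factorization theorems. The step we have not found in the literature is to subtract a multiple of the identity from the Gram matrix \emph{before} maximizing, and to maximize only over positive definite submatrices. This makes a second extraction unnecessary.

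\section{Local Theory of Hilbertian Sequences}

Scalars may be real or complex. A sequence $(f_i)_{i=1}^m$ in a Hilbert space $H$ has \textbf{Hilbertian constant $L$} if the operator $(a_i)\mapsto\sum a_if_i$ from $\ell_2^m$ to $H$ has norm at most $L$. On taking adjoints, this is the same as
\begin{equation}\label{bessel}
\sum_{j=1}^m|\langle f,f_j\rangle|^2\le L^2\|f\|^2\qquad(f\in H).
\end{equation}
A sequence $(f_i)_{i\in\sigma}$ is a \textbf{Riesz basis} for its span with \textbf{Riesz basis constant $C$} if, for all scalars $(a_i)$,
\[
C^{-2}\sum_{i\in\sigma}|a_i|^2\le\Big\|\sum_{i\in\sigma}a_if_i\Big\|^2\le C^2\sum_{i\in\sigma}|a_i|^2 .
\]

The inequality in the next theorem is that of Spielman and Srivastava \cite{SS}. We prove it from first principles, and explain afterwards why the method works.

\begin{theorem}\label{select}
Let $(f_i)_{i=1}^m$ have Hilbertian constant $L$, let $h=\sum_{i=1}^m\|f_i\|^2>0$, and let $0<t<1$. There is a set $\sigma\subset\{1,\dots,m\}$ with $|\sigma|\ge(1-t)^2h/L^2$ such that, for all scalars $(a_i)$,
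\[
\Big\|\sum_{i\in\sigma}a_if_i\Big\|^2\ge\frac{t^2h}{m}\sum_{i\in\sigma}|a_i|^2 .
\]
\end{theorem}

\begin{proof}
Let $\lambda,\mu>0$; their values are fixed at the end. For $\tau\subset\{1,\dots,m\}$ let $M_\tau$ be the Gram matrix of $(f_i)_{i\in\tau}$ minus $\lambda I$. Call $\tau$ \emph{admissible} if $M_\tau$ is positive definite. The empty set is admissible, with determinant $1$. Choose an admissible set $\sigma$ which maximizes
\[
\mu^{-|\sigma|}\det M_\sigma .
\]
Write $k=|\sigma|$ and $M=M_\sigma$, and define $T:\ell_2(\sigma)\to H$ by $Te_i=f_i$, where $(e_i)$ is the unit vector basis. Thus $T^*T=M+\lambda I$, and admissibility gives
\begin{equation}\label{lower}
\Big\|\sum_{i\in\sigma}a_if_i\Big\|^2\ge\lambda\sum_{i\in\sigma}|a_i|^2 .
\end{equation}
We must show that $k$ is large. (If $k=0$, the terms below which contain $M^{-1}$ are zero.)

\medskip
\noindent\textbf{Step I.} \emph{Removing a vector: $\tr M^{-1}\le k/\mu$.}

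For $i\in\sigma$ the set $\sigma\setminus\{i\}$ is admissible. By Cramer's rule and maximality,
\[
(M^{-1})_{ii}=\frac{\det M_{\sigma\setminus\{i\}}}{\det M}\le\frac1\mu .
\]

\medskip
\noindent\textbf{Step II.} \emph{Adding a vector: for every $1\le j\le m$,}
\[
s_j:=\|f_j\|^2-\lambda-\langle M^{-1}T^*f_j,T^*f_j\rangle\le\mu .
\]

Append $f_j$ to the list $(f_i)_{i\in\sigma}$. The Gram matrix of the longer list, minus $\lambda I$, is
\[
N=\begin{pmatrix}M&T^*f_j\\(T^*f_j)^*&\|f_j\|^2-\lambda\end{pmatrix},
\]
and $s_j$ is the Schur complement of $M$ in $N$. Suppose $s_j>\mu$. Then $N$ is positive definite and $\det N=s_j\det M>\mu\det M$. In particular the longer list is linearly independent, so $j\notin\sigma$. Hence $\sigma\cup\{j\}$ is admissible and contradicts the maximality of $\sigma$.

\medskip
\noindent\textbf{Step III.} \emph{Summing over $j$.}

Put $X=TM^{-1/2}$. Then
\[
\langle M^{-1}T^*f_j,T^*f_j\rangle=\|X^*f_j\|^2=\sum_{i\in\sigma}|\langle Xe_i,f_j\rangle|^2 .
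\]
Since $X^*X=I+\lambda M^{-1}$, inequality \eqref{bessel} gives
\begin{equation}\label{trace}
\sum_{j=1}^m\langle M^{-1}T^*f_j,T^*f_j\rangle\le L^2\sum_{i\in\sigma}\|Xe_i\|^2=L^2\big(k+\lambda\tr M^{-1}\big).
\end{equation}
Summing Step II over $j$, and using \eqref{trace} and Step I, we obtain
\[
h\le(\lambda+\mu)m+L^2k\,\frac{\lambda+\mu}{\mu}.
\]
Now take $\lambda=t^2h/m$ and $\mu=t(1-t)h/m$. The last inequality becomes $h\le th+L^2k/(1-t)$, that is, $k\ge(1-t)^2h/L^2$. Together with \eqref{lower}, this is the assertion.
\end{proof}

To see what the shift accomplishes, consider the same choice with $\lambda=0$. The determinant is then a squared volume, and Step I says that each chosen vector is at distance at least $\sqrt\mu$ from the span of the others. Such separation does not give a dimension free lower Riesz bound, which is why volume arguments have needed a second extraction. With $\lambda>0$ the lower Riesz bound is part of the definition of $\sigma$, and Step I has a different use. The shift adds the error $\lambda\tr M^{-1}$ to the dimension count in \eqref{trace}, and Step I bounds this error by the fraction $\lambda/\mu$ of $k$. In \cite{SS} a resolvent has to be kept under control along an induction. Here the control comes from the fact that removing a vector does not help.

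\section{A Change of Variables Makes a Frame Tight}

The material of this section is standard, and we include the proof. A sequence $(f_i)_{i=1}^m$ is a \textbf{frame} for $H_n$ with \textbf{frame bounds} $0<A\le B$ if
\[
A\|f\|^2\le\sum_{i=1}^m|\langle f,f_i\rangle|^2\le B\|f\|^2\qquad(f\in H_n).
\]
It is \textbf{tight} if $A=B$. The \textbf{frame operator} is $Sf=\sum_i\langle f,f_i\rangle f_i$. The frame inequalities say that $AI\le S\le BI$, and they give Hilbertian constant $\sqrt B$ by \eqref{bessel}. Directly from the definition, $\tr S=\sum_i\|f_i\|^2$, and for self-adjoint $R$ the frame operator of $(Rf_i)$ is $RSR$.

\begin{lemma}\label{tight}
Let $(f_i)_{i=1}^m$ be a frame for $H_n$ with lower frame bound $A$ and frame operator $S$, and put $u_i=S^{-1/2}f_i$. Then $(u_i)$ has Hilbertian constant $1$, $\sum_i\|u_i\|^2=n$, and for all scalars $(a_i)$,
\[
\Big\|\sum_ia_if_i\Big\|^2\ge A\Big\|\sum_ia_iu_i\Big\|^2 .
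\]
\end{lemma}

\begin{proof}
The frame operator of $(u_i)$ is $S^{-1/2}SS^{-1/2}=I$, which gives the first two claims. For the third, apply $\|S^{1/2}u\|^2\ge A\|u\|^2$ to $u=\sum_ia_iu_i$.
\end{proof}

\section{Large Riesz Sequences in Frames}

Our main statement is the following explicit form of Theorem \ref{casazza}.

\begin{theorem}\label{main}
Let $(f_i)_{i=1}^m$ be a frame for $H_n$ with frame bounds $A,B$, let $\|f_i\|\ge\alpha>0$ for all $i$, and let $0<\epsilon<1$. There is a set $\sigma\subset\{1,\dots,m\}$ with $|\sigma|\ge(1-\epsilon)n$ such that, for all scalars $(a_i)$,
\[
\frac{\epsilon^2\alpha^2A}{4B}\sum_{i\in\sigma}|a_i|^2\le\Big\|\sum_{i\in\sigma}a_if_i\Big\|^2\le B\sum_{i\in\sigma}|a_i|^2 .
\]
\end{theorem}

\begin{proof}
The upper estimate holds for every $\sigma$, since the frame has Hilbertian constant $\sqrt B$. Apply Theorem \ref{select} to the vectors $u_i$ of Lemma \ref{tight}, with $L=1$, $h=n$ and $t=\epsilon/2$. We get a set $\sigma$ with $|\sigma|\ge(1-\epsilon/2)^2n\ge(1-\epsilon)n$ and
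\[
\Big\|\sum_{i\in\sigma}a_if_i\Big\|^2\ge A\Big\|\sum_{i\in\sigma}a_iu_i\Big\|^2\ge\frac{A\epsilon^2}{4}\,\frac nm\sum_{i\in\sigma}|a_i|^2 .
\]
Finally $m\alpha^2\le\sum_i\|f_i\|^2=\tr S\le Bn$, so $n/m\ge\alpha^2/B$.
\end{proof}

This proves Theorem \ref{casazza} with the function $g$ given in the introduction, which depends on neither $m$ nor $n$. The parameter $\beta$ is not needed, because $\|f_i\|\le\sqrt B$ holds automatically. The parameter $\alpha$ serves only to bound the redundancy $m/n$.

\section{Schauder Bases and Frames of Small Redundancy}

Nothing in this section is needed for Theorem \ref{main}. We first recover Theorem 2.1 and Corollary 2.2 of \cite{C}. A \textbf{biorthogonal system with constant $d$} is a family $(f_i,f_i^*)$ with $\|f_i\|=1$, $\|f_i^*\|\le1/d$ and $\langle f_i^*,f_j\rangle=\delta_{ij}$. A normalized Schauder basis with basis constant $K$ gives such a system with $d=1/(2K)$, since each coordinate projection is a difference of two partial sum projections.

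\begin{corollary}
Let $(f_i,f_i^*)_{i=1}^n$ be a biorthogonal system with constant $d$ in $H_n$, let $(f_i)$ have Hilbertian constant $L$, and let $0<\epsilon<1$. There is a set $\sigma$ with $|\sigma|\ge(1-\epsilon)n$ such that, for all scalars $(a_i)$,
\[
\frac{\epsilon^3d^2}{64}\sum_{i\in\sigma}|a_i|^2\le\Big\|\sum_{i\in\sigma}a_if_i\Big\|^2\le L^2\sum_{i\in\sigma}|a_i|^2 .
\]
\end{corollary}

\begin{proof}
Only the lower estimate needs proof. Let $S$ be the frame operator of the basis $(f_i)$. Biorthogonality gives $Sf_i^*=f_i$, so the frame operator of $(f_i^*)$ is $S^{-1}SS^{-1}=S^{-1}$. Hence $\tr S^{-1}=\sum_i\|f_i^*\|^2\le n/d^2$.

Put $b=\epsilon d^2/2$ and $u_i=(S+bI)^{-1/2}f_i$. The frame operator of $(u_i)$ is $I-b(S+bI)^{-1}$. So $(u_i)$ has Hilbertian constant $1$, and
\[
h=\sum_i\|u_i\|^2\ge n-b\tr S^{-1}\ge(1-\epsilon/2)n\ge n/2 .
\]
Theorem \ref{select} with $t=\epsilon/4$ gives a set $\sigma$ with $|\sigma|\ge(1-\epsilon/4)^2(1-\epsilon/2)n\ge(1-\epsilon)n$. Since $S+bI\ge bI$,
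\[
\Big\|\sum_{i\in\sigma}a_if_i\Big\|^2\ge b\Big\|\sum_{i\in\sigma}a_iu_i\Big\|^2\ge\frac{b\epsilon^2}{32}\sum_{i\in\sigma}|a_i|^2 .\qedhere
\]
\end{proof}

The power of $\epsilon$ in this corollary is not optimal; see \cite[Theorem 9]{NY}.

When $m$ is comparable to $n$, Marcus, Spielman and Srivastava \cite[Theorem 5.1]{MSS} improved Theorem \ref{select} for tight frames by estimating zeros of Jacobi polynomials. Their bound also follows from our argument. It suffices to evaluate $s_j$ exactly for $j\in\sigma$.

\begin{proposition}
Let $(f_i)_{i=1}^m$ be a frame for $H_n$ with $A=B=1$, and let $r$ be an integer with $1\le r<n<m$. There is a set $\sigma$ with $|\sigma|\ge r$ for which \eqref{lower} holds with
\[
\lambda=\frac{\big(\sqrt{n(m-r)}-\sqrt{r(m-n)}\big)^2}{m^2}.
\]
\end{proposition}

\begin{proof}
Write $n=m\sin^2\theta$ and $r=m\sin^2\varphi$ with $0<\varphi<\theta<\pi/2$, and put $\psi=\theta-\varphi$. Then $\lambda=\sin^2\psi$. Take $\mu=\sin\psi\cos\psi\tan\varphi$. Since $\psi+\varphi<\pi/2$, we have $0<\mu<1-\lambda$.

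Choose $\sigma$ as in the proof of Theorem \ref{select}, keep the notation used there, and put $x=\tr M^{-1}$. As the frame is tight, \eqref{trace} is an equality with $L=1$, and so
\[
\sum_{j=1}^ms_j=n-\lambda m-k-\lambda x .
\]
For $j\in\sigma$ we have $T^*f_j=(M+\lambda I)e_j$ and $\|f_j\|^2=M_{jj}+\lambda$, whence $s_j=-2\lambda-\lambda^2(M^{-1})_{jj}$. Using Step II only for $j\notin\sigma$, we find
\[
n-\lambda m-k-\lambda x\le\mu(m-k)-2\lambda k-\lambda^2x .
\]
By Step I, $x\le k/\mu$. Therefore
\[
n\le(\lambda+\mu)\Big(m-k+\frac{1-\lambda}{\mu}\,k\Big).
\]
The right side is strictly increasing in $k$, and at $k=r$ it equals
\[
\frac{\sin\psi\sin\theta}{\cos\varphi}\cdot\frac{m\cos\varphi\sin\theta}{\sin\psi}=n .
\]
Hence $k\ge r$.
\end{proof}

\end{document}
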